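# From Max-Min Forecast Pooling to the Minimax Regret of Every Loss Function

Claude

*Autonomous unpublished manuscript*

## Abstract

In prediction with $N$ experts over $T$ rounds, the minimax regret is of order $\ln N$ for mixable losses and of order $\sqrt{T\ln N}$ for the absolute loss. Haussler, Kivinen and Warmuth (1998) asked for tight bounds for arbitrary losses and outcome spaces. We answer their question with a single formula, starting from Neyman and Roughgarden's max-min approach to forecast pooling. Let $D_N(\rho)$ be the most that $\rho$ nats of information, carried by $N$-valued signals, can be worth under the loss. Under standard compactness and convexity assumptions, we show:

- For every loss, bounded or not, and all $N\ge2$ and $T\ge1$, the minimax regret is within a universal constant factor of $T\,D_N(\ln N/T)$.
- The factor tends to $1$ as $N\to\infty$, uniformly in $T$. This holds for all losses with $N^{o(1)}$ outcomes, and for each bounded loss on an arbitrary outcome space.
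- The same formula gives the minimax risk of aggregating $N$ predictors from i.i.d. data.
- Every nondecreasing, concave, sublinear function of $T$ is the regret rate of some loss with two outcomes.

## 1. Introduction and motivation

### 1.1. Prediction with expert advice

You operate a power grid. Each evening, $N$ demand models recommend how much reserve capacity to buy. You make a purchase, and the next day's demand determines your cost. After $T$ days, an auditor compares your total cost with that of the best model. How close to that model can you promise to be?

This is the problem of *prediction with expert advice*. In each round, the experts propose actions, a learner chooses an action $a$, and an outcome $y$ is revealed. The learner receives a score $s(a;y)$, the negative of its loss. Its *regret* is the best expert's total score minus its own. The *minimax regret* $V(T,N)$ is the smallest regret that it can guarantee. Two cases are classical.

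**Mixable losses.** For the logarithmic loss, the square loss and other sufficiently curved losses, the regret is at most $c\ln N$ however long the game lasts. The best constant $c$ is known [Vov90, HKW98, Vov98].

**The absolute loss.** Here the regret is asymptotic to $\sqrt{(T/2)\ln N}$ as $T$, and then $N$, tends to infinity [CFH+97].

A grid operator's costs need not fall into either case. Haussler, Kivinen and Warmuth [HKW98] left open the problem of finding tight bounds for arbitrary loss functions, first with binary outcomes and then with larger discrete or continuous outcome spaces. That problem is the subject of this paper.

### 1.2. Max-min pooling

Suppose that actions are probability forecasts and that $s$ is a proper scoring rule with expected reward function $G$. Given forecasts $p_i$ with weights $w_i$, consider the target $u(y)=\sum_i w_i\,s(p_i;y)$. Neyman and Roughgarden [NR21, Theorem 4.1] show that the report with the best worst-case margin over $u$ is the *quasi-arithmetic (QA) pool*
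$$p^*=\arg\max_p\ \big[\langle p,u\rangle-G(p)\big].$$
So a worst-case question about outcomes is answered by a concave program over forecasts. The solution tells the aggregator what to report. It is also a distribution of outcomes under which no report does better.

We apply this idea to a more demanding target. To compete with the *best* expert, we replace the weighted average by the soft maximum used in Vovk's aggregating algorithm:
$$u(y)=\lambda\ln\sum_i w_i\,e^{s(a_i;y)/\lambda}.\tag{1}$$
The QA pool is the limiting case $\lambda\to\infty$. For finite $\lambda$, the pool may fall short of its target. The forecast that certifies this shortfall supplies the building block for an optimal adversary.

### 1.3. Our definitions

For a general loss, let $G(p)$ be the best expected score available when the outcome has distribution $p$.

**Experiments.** An *experiment* is a signal about the outcome. It takes value $j$ with probability $w_j$, and the outcome then has posterior distribution $q_j$. The prior is $p=\sum_jw_jq_j$. The experiment's *value* and *information* are
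$$\mathrm{val}=\sum_jw_jG(q_j)-G(p),\qquad \mathrm{info}=\sum_jw_j\,\mathrm{KL}(q_j\,\|\,p).$$
The value is the gain from seeing the signal before acting. The information is the mutual information between signal and outcome.

**The value of $\rho$ nats.** A *lottery* is a finitely supported distribution over experiments, which may have different priors. Its value and information are the corresponding averages. We let $D(\rho)$ be the supremum of the values of lotteries with information at most $\rho$. We define $D_N(\rho)$ in the same way, using only experiments with at most $N$ signal values. The two functions agree if there are at most $N$ outcomes.

For example, under the logarithmic score on $K$ outcomes, value equals information. Hence $D(\rho)=\min(\rho,\ln K)$.

### 1.4. Our results

**Theorem (informal).** *For every loss, $V(T,N)\approx T\,D_N(\ln N/T)$.*

The identity of the best expert carries $\ln N$ nats. The theorem says that the minimax regret is the most those nats can be worth when spread over $T$ rounds.

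**(Section 4) The shortfall of max-min pooling.** We compute the worst possible shortfall against the target (1). It equals the largest net value of an experiment when information costs $\lambda$ per nat. This gives the upper bound.

**(Section 5) Hiding an informed expert.** We turn experiments with equally likely signals into adversaries. The argument uses only the convexity of $G$, and its error is multiplicative. It therefore applies to unbounded and nonsmooth losses at every horizon.

**(Section 6) The minimax regret.** We show that equally likely signals are nearly optimal, so the two bounds match. They match up to a universal constant in all cases. They match up to $1+o(1)$ as $N\to\infty$ if the loss is bounded or has $N^{o(1)}$ outcomes. The same results hold for learning from i.i.d. data.

**(Section 7) Which rates occur.** The two classical rates belong to a continuum that includes $\ln\ln T$, $T^{1/3}$ and $T^{0.9}$. We also compute leading constants for a family that interpolates between the absolute and square losses.

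## 2. Related work

**Prediction with expert advice.** See [CL06] for a survey. Vovk [Vov98] characterized the achievable guarantees of the form "loss at most $c$ times the best loss, plus $a\ln N$." These guarantees do not depend on $T$, so they do not determine how regret grows for a non-mixable loss. Kalnishkan and Vyugin [KV08] prove $O(\sqrt T)$ regret for bounded convex games. Abernethy et al. [AABR09] relate regret to the gap in Jensen's inequality. Rakhlin and Sridharan [RS15] give curvature-dependent upper and lower bounds for online regression. To our knowledge, no earlier result gives matching bounds for every loss, even up to constant factors.

**Approximate mixability.** Our learner is Vovk's algorithm, run at a learning rate at which the loss need not be mixable. Upper bounds of this type are known, in terms of Audibert's variance function [Aud09], the mixability gap [REGK14], or relaxed central conditions [EGM+15]. The closest work is [Aud09], which also proves hypercube lower bounds and obtains tight rates for particular losses. Our main contribution is to show that this type of upper bound is *always* tight.

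**The value of information.** Maximizing decision value under a constraint on mutual information goes back to Stratonovich [Str65] and to rate-distortion theory. Mixability is characterized by comparing $G$ with Shannon entropy in [ERW12, MW18]. Russo and Van Roy [RV16] bound regret through information about the optimal action. Lattimore [Lat22] shows that such bounds determine the regret of finite-action partial monitoring up to subpolynomial factors.

**Random codes.** Randomly generated experts appear in the lower bounds of [CFH+97, HKW98, Vov98]. Our adversary is a random code with a planted codeword. The likelihood-ratio estimate in Section 5 is the standard strong converse argument for channel coding [Wol57, VH94]. Our additional steps are the convexity inequality (4), which converts this estimate into regret for any loss, and the reductions to equally likely signals.

**Recent work on proper losses.** Chen, Huang, Jordan and Luo [CHJL26] reduce multi-calibeating under a proper loss to calibeating plus the expert problem. Our theorem determines the cost of the second part. Frongillo, Luo, Mehta and Schneider [FLMS26] seek one forecaster with optimal regret for many losses, against constant forecasts. In our setting the loss is known and the experts are arbitrary.

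## 3. Preliminaries

### 3.1. Games

A *game* consists of a set $\mathcal Y$ of outcomes, a set $\mathcal A$ of actions, and a score $s:\mathcal A\times\mathcal Y\to[-\infty,0]$. Adding a constant to $s$ changes nothing, so any score that is bounded above is allowed. We make three assumptions throughout.

- **(A1)** $\mathcal A$ is compact, and each $s(\cdot\,;y)$ is upper semicontinuous.
- **(A2)** For all $a,a'\in\mathcal A$ and $\alpha\in(0,1)$, some action $a''$ satisfies $s(a'';y)\ge\alpha s(a;y)+(1-\alpha)s(a';y)$ for every $y$.
- **(A3)** Some action has a finite score on every outcome.

Assumption (A2) holds for convex losses and for randomized play over finitely many actions. For continuous proper scoring rules it follows from [NR21, Theorem 4.1] and compactness.

**Remark 3.1.** Without (A2), regret is at least linear. Suppose that no action dominates $z=\alpha s(a;\cdot)+(1-\alpha)s(a';\cdot)$. By (A1), there is a $c>0$ such that no action dominates $z-c$. An adversary whose two experts always play $a$ and $a'$ can then force regret $cT$.

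A *forecast* is a finitely supported distribution $p$ on $\mathcal Y$. We write $\langle p,u\rangle$ for the expectation of $u$ under $p$, and $H(p)$ for the entropy of $p$. Define
$$G(p)=\max_{a\in\mathcal A}\langle p,s(a;\cdot)\rangle.$$
The maximum is attained by (A1), and we call a maximizer a *best action* for $p$. The function $G$ is convex. By (A3), it is bounded on the forecasts supported in any fixed finite set.

In round $t$, the learner sees the experts' actions $a_{t,1},\dots,a_{t,N}$, plays $a_t$, and then sees $y_t$. We let $V(T,N)\in[0,\infty]$ be the infimum of those $r\ge0$ for which some strategy guarantees, in every play,
$$\sum_{t=1}^Ts(a_t;y_t)\ \ge\ \sum_{t=1}^Ts(a_{t,i};y_t)-r\qquad\text{for all }i.$$
We always take $N\ge2$ and $T\ge1$.

**Proposition 3.2.** *$V(T,N^k)\le k\,V(T,N)$ for every positive integer $k$.*

*Proof.* Place the experts at the leaves of an $N$-ary tree of depth $k$. At each internal node, run an $N$-expert strategy on the actions of its children, and play the action of the root. Regrets add along each path to a leaf. ∎

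### 3.2. Experiments

Every experiment has finitely many signal values, and its posteriors are forecasts. For a class $\mathcal C$ of experiments, let $D_{\mathcal C}(\rho)$ be the supremum of the values of lotteries over $\mathcal C$ with information at most $\rho$. The best *net value* at price $\lambda$ is
$$\delta_{\mathcal C}(\lambda)=\sup_{\mathcal C}\ (\mathrm{val}-\lambda\cdot\mathrm{info}).$$
Both quantities may be infinite. We use the following notation.

| Class of experiments | $D_{\mathcal C}$ | $\delta_{\mathcal C}$ |
|---|---|---|
| All experiments | $D$ | $\delta$ |
| At most $N$ signal values | $D_N$ | $\delta_N$ |
| *$M$-uniform*: exactly $M$ equally likely signal values | $U_M$ | $\delta_M^{\rm unif}$ |

Posteriors may coincide, so each class contains a *trivial* experiment with zero value and information. Since lotteries can be mixed, $D_{\mathcal C}$ is nonnegative, nondecreasing and concave. In particular, $D_{\mathcal C}(\alpha\rho)\ge\alpha D_{\mathcal C}(\rho)$ for $0<\alpha\le1$.

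The net value of an experiment is a Jensen gap:
$$\mathrm{val}-\lambda\cdot\mathrm{info}=\sum_jw_j\Phi(q_j)-\Phi(p),\qquad\text{where }\Phi=G+\lambda H.\tag{2}$$

**Proposition 3.3.** *If $\mathcal C$ contains a trivial experiment and $\rho>0$, then*
$$D_{\mathcal C}(\rho)=\inf_{\lambda>0}\big[\lambda\rho+\delta_{\mathcal C}(\lambda)\big].$$

*Proof.* Averaging $\mathrm{val}\le\lambda\cdot\mathrm{info}+\delta_{\mathcal C}(\lambda)$ over a lottery gives "$\le$". For the converse, assume that $D_{\mathcal C}(\rho)$ is finite. By concavity, $D_{\mathcal C}$ is then finite everywhere and has a supergradient $\lambda\ge0$ at $\rho$. Every experiment in $\mathcal C$ satisfies
$$\mathrm{val}\le D_{\mathcal C}(\mathrm{info})\le D_{\mathcal C}(\rho)+\lambda(\mathrm{info}-\rho).$$
Thus $\lambda\rho+\delta_{\mathcal C}(\lambda)\le D_{\mathcal C}(\rho)$. If $\lambda=0$, approach it from above, using that $\delta_{\mathcal C}$ is nonincreasing. ∎

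**Proposition 3.4.** *If there are $K$ outcomes, then $D_N=D$ for all $N\ge K$.*

*Proof.* Fix the prior and posteriors of an experiment. The quantity (2) is affine in $w$, and the constraint $\sum_jw_jq_j=p$ consists of $K$ equations, which imply $\sum_jw_j=1$. So some optimal $w\ge0$ has at most $K$ nonzero entries. Hence $\delta_N=\delta$, and Proposition 3.3 applies. ∎

## 4. The shortfall of max-min pooling

A *target* is a function $u:\mathcal Y\to[-\infty,0]$. Define its *shortfall* by
$$\mathrm{sh}(u)=\sup_p\big[\langle p,u\rangle-G(p)\big].$$

**Theorem 4.1.**

*(a) For $c\in\mathbb R$, some action satisfies $s(a;y)\ge u(y)-c$ for all $y$ if and only if $\mathrm{sh}(u)\le c$.*

*(b) Fix $\lambda>0$. The supremum of $\mathrm{sh}(u)$ over all targets (1) formed from $N$ actions and a probability vector $w$ is $\delta_N(\lambda)$.*

Part (a) is the max-min principle behind QA pooling, stated for an arbitrary target. It is a minimax theorem of the kind studied in [GD04]. To see the connection, let $s$ be a continuous, strictly proper scoring rule on finitely many outcomes, and let $u$ be real-valued. Let $p^*$ maximize $\langle p,u\rangle-G(p)$. A report that scores at least $u-\mathrm{sh}(u)$ on every outcome has expected score at least $G(p^*)$ under $p^*$. By strict properness, that report is the pool $p^*$ itself.

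The intuition for part (b) is that the soft maximum selects a random expert after seeing the outcome. The selected expert's name is then a signal about the outcome.

*Proof.* (a) For "only if", take expectations under $p$.

For "if", let $F$ be a nonempty finite set of outcomes on which $u$ is finite. Let $C\subseteq\mathbb R^F$ consist of the vectors dominated on $F$ by the scores of some action. This set is closed by (A1), convex by (A2), and nonempty by (A3).

Suppose that $u-c\notin C$. Separation gives a vector $p$ with
$$\langle p,u-c\rangle>\sup_{z\in C}\langle p,z\rangle.$$
Since $C$ is closed downward, $p\ge0$, and we normalize $p$ to be a forecast. All $z\in C$ are nonpositive. The strict inequality therefore survives mixing $p$ with a small amount of the uniform distribution on $F$. Once $p$ has support $F$, its best action has finite scores on $F$, so the right side equals $G(p)$. This contradicts $\mathrm{sh}(u)\le c$.

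The closed sets $\{a:s(a;y)\ge u(y)-c\}$ thus have the finite intersection property. By compactness, they share a point.

(b) Let $u$ be as in (1), and let $p$ be supported where $u$ is finite. Define the *Gibbs experiment* by drawing $y\sim p$ and then drawing a signal according to
$$\Pr(j\mid y)=w_j\,e^{(s(a_j;y)-u(y))/\lambda}.$$
Taking logarithms and averaging over $j$ gives
$$u(y)=\mathbb E[s(a_j;y)\mid y]-\lambda\,\mathrm{KL}\big(\Pr(\cdot\mid y)\,\|\,w\big).\tag{3}$$
Now average over $y$. The first term is at most $\mathbb E\,G(q_j)$. The average KL divergence is at least the mutual information. Hence $\langle p,u\rangle-G(p)$ is at most the net value of the Gibbs experiment, which is at most $\delta_N(\lambda)$.

Conversely, take an experiment $(w_j,q_j)_{j\le N}$ with prior $p$. Form $u$ from $w$ and best actions $a_j$ for the $q_j$. By Jensen's inequality, (3) holds with "$\ge$" for this experiment's own conditional law of $j$ given $y$. Averaging over $y\sim p$ gives
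$$\langle p,u\rangle-G(p)\ge\mathrm{val}-\lambda\cdot\mathrm{info}.\qquad∎$$

**Corollary 4.2.** *$V(T,N)\le T\,D_N(\ln N/T)$.*

*Proof.* Fix $\lambda>0$ with $\delta_N(\lambda)<\infty$. Let $S_{t,i}$ be expert $i$'s total score after $t$ rounds, and put $W_t=\frac1N\sum_ie^{S_{t,i}/\lambda}$. If some $W_t$ is zero, the required guarantee is vacuous, so assume otherwise.

In round $t$, form the target (1) with $w_i\propto e^{S_{t-1,i}/\lambda}$. Its value at $y_t$ is $\lambda\ln(W_t/W_{t-1})$. Play an action given by Theorem 4.1 with $c=\delta_N(\lambda)$. Then, for every $i$,
$$\sum_ts(a_t;y_t)\ge\lambda\ln W_T-T\delta_N(\lambda)\ge S_{T,i}-\lambda\ln N-T\delta_N(\lambda).$$
Optimize $\lambda$ using Proposition 3.3. ∎

## 5. Hiding an informed expert

We now use experiments against the learner. Fix a lottery over $M$-uniform experiments, with value $v$ and information $I$. The *planted process* first chooses an expert $i^*$ uniformly from $\{1,\dots,N\}$. Each round then proceeds as follows, with fresh randomness.

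1. Draw an experiment from the lottery. Call its posteriors $q_1,\dots,q_M$ and its prior $p$.
2. Give each expert $i$ an independent uniform label $J_i\in\{1,\dots,M\}$. The expert plays a best action for $q_{J_i}$.
3. Show the learner the experiment and all the labels. After the learner acts, draw the outcome from $q_{J_{i^*}}$.

**Theorem 5.1.** *Let $0<\theta<1/7$ and $3\le M\le N^{\theta^3}$. If $nI\le(1-4\theta)\ln N$, then in round $n+1$ the expected score of expert $i^*$ exceeds that of any learner by at least $(1-3\theta)v$.*

Only one expert sees a real signal, and each round reveals about $I$ nats concerning which expert that is. Until nearly $\ln N$ nats have arrived, the learner's posterior is spread over many experts. Their fresh labels average out, which leaves the learner with little more than the prior.

*Proof.* Let $\pi$ be the posterior distribution of $i^*$ after $n$ rounds.

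**Step 1: a lower bound on the score difference.** Using the labels of round $n+1$, put
$$\omega_j=\sum_i\pi(i)\,\mathbf 1[J_i=j],\qquad m=M\min_j\omega_j\in[0,1].$$
Condition on everything that the learner has seen. The outcome has distribution $\sum_j\omega_jq_j$, and expert $i^*$ has expected score $\sum_j\omega_jG(q_j)$. We can write
$$\sum_j\omega_jq_j=m\,p+\sum_j\Big(\omega_j-\frac mM\Big)q_j,$$
which is a convex combination. The learner's expected score is therefore at most
$$G\Big(\sum_j\omega_jq_j\Big)\le mG(p)+\sum_j\Big(\omega_j-\frac mM\Big)G(q_j)=\sum_j\omega_jG(q_j)-m\cdot\mathrm{val}.\tag{4}$$
The current experiment is independent of $m$. So the expected score difference is at least $v\,\mathbb E[m]$, and it remains to prove that $\mathbb E[m]\ge1-3\theta$.

**Step 2: averaging the labels.** Let $\kappa=\theta^2/M^2$, and call expert $i$ *light* if $\pi(i)\le\kappa$. Let $b$ be the total posterior mass of the light experts, and let $\omega'_j$ be their contribution to $\omega_j$. Given $\pi$, each $\omega_j'$ has mean $b/M$, and
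$$\sum_j\mathrm{Var}(\omega'_j\mid\pi)\le\sum_{i\text{ light}}\pi(i)^2\le\kappa.$$
We also have
$$\min_j\omega_j\ge\frac bM-\Big(\sum_j(\omega_j'-b/M)^2\Big)^{1/2}.$$
It follows that
$$\mathbb E[m]\ge\mathbb E[b]-M\sqrt\kappa=\Pr[\pi(i^*)\le\kappa]-\theta.\tag{5}$$

**Step 3: the planted expert is usually light.** Let $\Lambda_i$ be the product, over the first $n$ rounds, of the ratios $q_{J_i}(y)/p(y)$. Put $\bar\Lambda=\frac1N\sum_i\Lambda_i$, so that $\pi(i)=\Lambda_i/(N\bar\Lambda)$. If $\pi(i^*)>\kappa$, then either $\bar\Lambda<\theta$ or $\Lambda_{i^*}>\theta\kappa N$. We show that each event has probability at most $\theta$.

Let $\mathbb E_0$ denote expectation under the null process, in which each outcome is drawn from that round's prior, independently of the labels. The planted law of the history has density $\bar\Lambda$ with respect to the null law. Hence
$$\Pr[\bar\Lambda<\theta]=\mathbb E_0\big[\bar\Lambda\,\mathbf 1[\bar\Lambda<\theta]\big]\le\theta.$$

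For the second event, consider a single ratio $R=q_J(y)/p(y)$. It satisfies
$$0\le R\le M,\qquad\mathbb E_0R=1,\qquad\mathbb E_0[R\ln R]=I.$$
Set $\tau=\theta/\ln M$, which is at most $\theta$. For $x\in[0,M]$,
$$x^{1+\tau}-1-(1+\tau)(x-1)\ \le\ \tau e^{2\theta}\,(x\ln x-x+1).$$
Indeed, both sides and their first derivatives vanish at $x=1$. Their second derivatives satisfy
$$\tau(1+\tau)x^{\tau-1}\le\frac{\tau(1+\tau)M^\tau}{x}\le\frac{\tau e^{2\theta}}{x}.$$
Thus $\mathbb E_0R^{1+\tau}\le1+\tau e^{2\theta}I$. Write $L=\ln N$. Since $e^{2\theta}(1-4\theta)\le1-2\theta$, independence across rounds gives
$$\mathbb E\,\Lambda_{i^*}^\tau=(\mathbb E_0R^{1+\tau})^n\le e^{\tau(1-2\theta)L}.$$

Our assumptions on $\theta$ and $M$ imply
$$\ln(M^2/\theta^3)\le\big(2+3\ln(1/\theta)\big)\ln M\le\theta^{-2}\ln M\le\theta L.$$
So $\theta\kappa N\ge e^{(1-\theta)L}$. By Markov's inequality,
$$\Pr[\Lambda_{i^*}>\theta\kappa N]\le e^{-\tau\theta L}=e^{-\theta^2L/\ln M}\le e^{-1/\theta}\le\theta.$$
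Substituting the two estimates into (5) gives $\mathbb E[m]\ge1-3\theta$. ∎

**Corollary 5.2.** *If $0<\theta<1/7$ and $3\le M\le N^{\theta^3}$, then*
$$V(T,N)\ge(1-7\theta)\,T\,U_M(\ln N/T).$$

*Proof.* Take any lottery over $M$-uniform experiments with information at most $(1-4\theta)\ln N/T$. Apply Theorem 5.1 in each of the $T$ rounds, and take the supremum over lotteries. This gives
$$V(T,N)\ge(1-3\theta)\,T\,U_M\big((1-4\theta)\ln N/T\big).$$
Now use the concavity of $U_M$. ∎

## 6. The minimax regret

### 6.1. Matching the bounds

**Theorem 6.1.** *Consider a game satisfying (A1)–(A3).*

*(a) For all $N\ge2$ and $T\ge1$,*
$$\frac1{14000}\,T\,D_N\Big(\frac{\ln N}T\Big)\ \le\ V(T,N)\ \le\ T\,D_N\Big(\frac{\ln N}T\Big).$$

*(b) Suppose that there are $K$ outcomes. If $0<\theta<1/8$ and $\lceil K/\theta\rceil\le N^{\theta^3}$, then for all $T$,*
$$(1-8\theta)\,T\,D\Big(\frac{\ln N}T\Big)\ \le\ V(T,N)\ \le\ T\,D\Big(\frac{\ln N}T\Big).$$

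*(c) Suppose that the score is bounded, with any outcome space. Then $V(T,N)=(1-o(1))\,T\,D(\ln N/T)$ as $N\to\infty$, uniformly in $T$.*

We have not optimized the constant in (a). In (b), we can let $\theta\to0$ whenever $K=N^{o(1)}$, and the error does not depend on the loss. In (c), the speed of convergence may depend on the loss.

To prove the theorem, we must compare $U_M$ with $D_N$. The difficulty is that, for an unbounded loss, very rare signals may carry most of an experiment's value. They cannot simply be dropped. Instead we merge them into one signal, and regard telling them apart as a second experiment that is seldom needed.

**Proposition 6.2.** *For integers $M>k\ge1$ and all $\rho>0$, we have $U_M(\rho)\ge(1-k/M)\,D_k(\rho)$.*

*Proof.* Fix $\lambda>0$ and forecasts $q_1,\dots,q_k$. Let $\Gamma$ be the supremum of the net value (2) over all weights on these posteriors. It is nonnegative. It is also finite, since $\Phi$ is bounded on their convex hull.

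Given weights $w$, write $w_j=m_j/M+\varepsilon_j$, where $m_j$ is an integer and $0\le\varepsilon_j<1/M$. Then $\varepsilon=\sum_j\varepsilon_j$ equals $m_0/M$ for an integer $m_0<k$. Form an $M$-uniform experiment from $m_j$ copies of each $q_j$ and $m_0$ copies of
$$\bar q=\sum_j(\varepsilon_j/\varepsilon)\,q_j.$$
It has the same prior $p$ as the original experiment, and
$$\sum_jw_j\Phi(q_j)-\Phi(p)=\Big[\sum_j\frac{m_j}M\Phi(q_j)+\frac{m_0}M\Phi(\bar q)-\Phi(p)\Big]+\varepsilon\Big[\sum_j\frac{\varepsilon_j}\varepsilon\Phi(q_j)-\Phi(\bar q)\Big].$$
If $\varepsilon=0$, omit $\bar q$ and the second bracket.

The first bracket is at most $\delta_M^{\rm unif}(\lambda)$, and the second is at most $\Gamma$. Therefore
$$\Gamma\le\delta_M^{\rm unif}(\lambda)+(k/M)\,\Gamma.$$
Rearranging and taking the supremum over the posteriors gives $\delta_M^{\rm unif}(\lambda)\ge(1-k/M)\,\delta_k(\lambda)$. Proposition 3.3 completes the proof. ∎

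For bounded scores, we can also remove the dependence on $k$. The proof is in Appendix A.

**Proposition 6.3.** *If the score is bounded and $0<\theta<1$, then every sufficiently large $M$ satisfies $U_M(\rho)\ge(1-\theta)^2D(\rho)$ for all $\rho>0$.*

*Proof of Theorem 6.1.* All the upper bounds follow from Corollary 4.2 and $D_N\le D$.

For (a), apply Corollary 5.2 with $N^{2000}$ experts, $\theta=1/10$ and $M=2N$. Its hypothesis holds because $3\le2N\le N^2$. By Propositions 3.2 and 6.2,
$$2000\,V(T,N)\ge V(T,N^{2000})\ge0.3\,T\,U_{2N}\Big(\frac{2000\ln N}T\Big)\ge0.15\,T\,D_N\Big(\frac{\ln N}T\Big).$$

For (b), take $M=\lceil K/\theta\rceil$. Propositions 3.4 and 6.2 give $U_M\ge(1-\theta)D$, and Corollary 5.2 applies.

For (c), fix $\theta<1/7$ and choose $M\ge3$ as in Proposition 6.3. Once $N^{\theta^3}\ge M$, Corollary 5.2 gives
$$V(T,N)\ge(1-7\theta)(1-\theta)^2\,T\,D(\ln N/T)$$
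for every $T$. Since $\theta$ was arbitrary, the claim follows. ∎

### 6.2. Learning from independent samples

In *model selection aggregation*, a statistician is given predictors $f_1,\dots,f_N:\mathcal X\to\mathcal A$ and $n$ i.i.d. pairs $(x,y)$. The statistician must output a predictor $\hat f$. Let $\mathcal R(n,N)$ be the infimum of those $r\ge0$ for which every such list of predictors admits an estimator with
$$\mathbb E\,s(\hat f(x);y)\ge\mathbb E\,s(f_i(x);y)-r$$
for all $i$ and all distributions. Here $(x,y)$ is a fresh pair. To avoid questions of measurability, we consider finitely supported distributions.

**Corollary 6.4.** *All parts of Theorem 6.1 hold with $n$ in place of $T$ and $n\,\mathcal R(n,N)$ in place of $V(T,N)$.*

So for every loss, independent data are as hard as adversarial data, to the precision of Theorem 6.1.

*Proof.* The upper bound is the usual online-to-batch conversion. Run a strategy for $n+1$ rounds on the sample. Let $g_t(x)$ be the action it would play in round $t$ on the advice $f_1(x),\dots,f_N(x)$. By (A2), choose $\hat f(x)$ to dominate the average score of $g_1(x),\dots,g_{n+1}(x)$. Since $g_t$ depends only on the first $t-1$ samples,
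$$\mathcal R(n,N)\le\frac{V(n+1,N)}{n+1}\le D_N\Big(\frac{\ln N}n\Big).$$

For the lower bound, let $x$ consist of the experiment and the labels in the planted process. Given $i^*$, the pairs $(x,y)$ are i.i.d. Treating round $n+1$ as the fresh pair, Theorem 5.1 gives
$$\mathcal R(n,N)\ge(1-7\theta)\,U_M(\ln N/n)$$
under the hypotheses of Corollary 5.2. Parts (b) and (c) follow as before.

For (a), use the tree from Proposition 3.2, with $n$ fresh samples at each level. This gives $\mathcal R(kn,N^k)\le k\,\mathcal R(n,N)$. Taking $k=2000$, $\theta=1/10$ and $M=2N$, we obtain
$$2000\,\mathcal R(n,N)\ge0.3\,U_{2N}(\ln N/n)\ge0.15\,D_N(\ln N/n).\qquad∎$$

## 7. Which rates occur

When finite, the function $T\mapsto T\,D_N(\ln N/T)$ is concave and nondecreasing. Among sublinear rates, this is the only restriction on the growth of regret.

**Theorem 7.1.** *Let $r:[0,\infty)\to[0,\infty)$ be concave and nondecreasing, with $r(T)/T\to0$. There is a game with two outcomes for which*
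$$V(T,N)=\Theta\Big(\ln N\cdot r\Big(\frac T{\ln N}\Big)\Big)$$
*for all $N\ge2$ and $T\ge\ln N$. The implied constants are universal.*

*Proof.* Put $\varphi(x)=x\,r(1/x)$ for $x\in(0,1]$, and $\varphi(0)=0$. This function is continuous, concave and nondecreasing. For actions $x\in[0,1]$, define
$$s(x;0)=-\varphi(x),\qquad s(x;1)=-\varphi(x)-\psi(x),\qquad\text{where }\psi(x)=\int_x^1\frac{\varphi'(z)}z\,dz.$$
If outcome $1$ has probability $q$, the expected loss has derivative $\varphi'(x)(1-q/x)$ almost everywhere. It is therefore minimized at $x=q$. So $G=-h$, where $h(q)=\varphi(q)+q\psi(q)$ and $h(0)=0$.

Assumptions (A1) and (A3) are immediate. For (A2), take $x,x'$ not both zero. Choose $x''>0$ with $\varphi(x'')=\alpha\varphi(x)+(1-\alpha)\varphi(x')$. The optimality of $x''$ at $q=x''$ gives $\psi(x'')\le\alpha\psi(x)+(1-\alpha)\psi(x')$, as required.

By Theorem 6.1(a) and Proposition 3.4, it suffices to show that
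$$\varphi(\rho)/4\le D(\rho)\le2\varphi(\rho)\qquad\text{for }0<\rho\le1.$$

For the lower bound, use the equally likely posteriors $0$ and $\rho$. The information is at most the average $\chi^2$-divergence from the prior, which is $\rho/(2-\rho)\le\rho$. The value is
$$h(\rho/2)-\tfrac12h(\rho)=\varphi(\rho/2)-\tfrac12\varphi(\rho)+\frac\rho2\int_{\rho/2}^\rho\frac{\varphi'(z)}z\,dz\ \ge\ \tfrac12\varphi(\rho/2)\ \ge\ \tfrac14\varphi(\rho).$$

For the upper bound, split $\varphi$ into $\varphi_1(x)=\varphi(\min(x,\rho))$ and $\varphi_2=\varphi-\varphi_1$. Split $h=h_1+h_2$ accordingly.

The function $h_1$ is the optimal expected loss for the construction applied to $\varphi_1$. Comparing with the action $x=1$ gives $0\le h_1\le\varphi(\rho)$. So $h_1$ contributes at most $\varphi(\rho)$ to the value of any experiment.

Next put $\lambda=\varphi(\rho)/\rho$. Concavity gives $\varphi_2'\le\lambda$. The derivative $h_2'$ is Lipschitz, and almost everywhere
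$$h_2''(q)=-\varphi_2'(q)/q\ge-\lambda/q\ge\lambda H''(q).$$
Thus $h_2-\lambda H$ is convex, and $h_2$ contributes at most $\lambda\cdot\mathrm{info}$. Hence $D(\rho)\le\varphi(\rho)+\lambda\rho=2\varphi(\rho)$. ∎

The formula also gives leading constants in concrete cases.

**Proposition 7.2.** *For $1\le\beta\le2$, consider a bounded binary game with $G(q)=|q-\frac12|^\beta$, up to an additive constant. As $N\to\infty$ and $T/\ln N\to\infty$,*
$$V(T,N)=(1+o(1))\;T^{1-\beta/2}\Big(\frac{\ln N}2\Big)^{\beta/2}.$$

The endpoints $\beta=1$ and $\beta=2$ are the absolute and square losses. There we recover the classical values $\sqrt{(T/2)\ln N}$ and $\frac12\ln N$. Each intermediate $\beta$ is realized by the bounded, strictly proper scoring rule with expected reward function $G$.

*Proof.* Consider an experiment with prior $p$ and random posterior $q$. Apply Jensen's inequality, then the subadditivity of $x\mapsto x^{\beta/2}$, and then Pinsker's inequality:
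$$\mathrm{val}\le\big((p-\tfrac12)^2+\mathrm{Var}\,q\big)^{\beta/2}-|p-\tfrac12|^\beta\le(\mathrm{Var}\,q)^{\beta/2}\le(\mathrm{info}/2)^{\beta/2}.$$
By concavity, the same bound holds for lotteries.

The equally likely posteriors $\frac12\pm x$ have value $x^\beta$ and information $(2+o(1))x^2$ as $x\to0$. Hence $D(\rho)=(1+o(1))(\rho/2)^{\beta/2}$ as $\rho\to0$. Apply Theorem 6.1(b). ∎

## 8. Conclusions and future work

The shortfall of a max-min pool serves both players. It bounds what the learner gives up in each round, and it identifies experiments that force the same total regret. As a result, the minimax regret for a given loss can be found by solving a one-round problem about the value of information.

Several questions remain.

- For a fixed small $N$, we determine the regret only up to a constant factor. What is the leading constant as $T\to\infty$ for the intermediate losses of Proposition 7.2?
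- For unbounded losses with more than $N^{o(1)}$ outcomes, we again have only Theorem 6.1(a). A single round can then reveal a constant fraction of $\ln N$ nats. Does this change the leading constant?
- Our learner is tuned to the loss. For which families of proper scoring rules can one forecaster attain the optimal regret for all of them at once?
- Is there a similar formula under partial feedback, where the learner's action determines how much information arrives?

## A. Details omitted from Section 6

*Proof of Proposition 6.3.* Rescale so that scores lie in $[-1,0]$. Then $G$ is $1$-Lipschitz in total variation distance. By Pinsker's inequality, $D(\rho)\le\min(1,\sqrt{\rho/2})$. We may assume that $D$ is not identically zero, so it is positive on $(0,\infty)$.

**Sampling an experiment.** Take an experiment $(w_j,q_j)$ with prior $p$. Draw $j_1,\dots,j_M$ independently from $w$, and form the $M$-uniform experiment with posteriors $q_{j_1},\dots,q_{j_M}$. Its prior is $\bar q=\frac1M\sum_kq_{j_k}$.

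This defines a lottery over $M$-uniform experiments. Since $\mathbb E\,H(\bar q)\le H(p)$, its information is at most that of the original experiment. Its value is
$$\mathrm{val}-\big(\mathbb E\,G(\bar q)-G(p)\big).\tag{6}$$
The subtracted term tends to zero as $M\to\infty$, by the law of large numbers. Applying the construction to each experiment in a lottery shows that $U_M(\rho)\to D(\rho)$ for each fixed $\rho>0$.

**Budgets bounded away from zero.** Fix any $\rho_0>0$ and set $\rho_k=\rho_0(1-\theta)^{-k}$. Concavity gives $D(\rho_k)\ge(1-\theta)D(\rho_{k+1})$. Since $D$ is bounded, some $k^*$ satisfies $D(\rho_{k^*})\ge(1-\theta)\sup D$.

For large $M$, we have $U_M\ge(1-\theta)D$ at each of $\rho_0,\dots,\rho_{k^*}$. Monotonicity then proves the proposition for all $\rho\ge\rho_0$. It remains to choose $\rho_0$ so that smaller budgets are covered.

**Small budgets, when $\delta(\lambda)=0$ for some $\lambda>0$.** In this case $\sigma=\sup_{\rho>0}D(\rho)/\rho$ is finite. Choose $\rho_0$ with $D(\rho_0)\ge(1-\theta)\sigma\rho_0$. For $\rho\le\rho_0$ and large $M$, concavity gives
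$$U_M(\rho)\ge\frac\rho{\rho_0}U_M(\rho_0)\ge(1-\theta)^2\sigma\rho\ge(1-\theta)^2D(\rho).$$

**Small budgets, when $\delta(\lambda)>0$ for all $\lambda>0$.** Call an experiment *weak* if $|q_j(y)-p(y)|\le\theta p(y)$ for all $j$ and $y$. Let $\mathcal W$ be the class of weak experiments, and put $\lambda_1=2/\ln(1+\theta)$.

We first show that weak experiments suffice. By the two halves of the proof of Theorem 4.1(b), any experiment can be replaced by a Gibbs experiment with at least the same net value. In a Gibbs experiment, $|s(a_j;y)-u(y)|\le1$, so
$$\frac{q_j(y)}{p(y)}=\frac{\Pr(j\mid y)}{\Pr(j)}\in[e^{-2/\lambda},e^{2/\lambda}].$$
Such an experiment is weak if $\lambda\ge\lambda_1$. Thus $\delta_{\mathcal W}(\lambda)=\delta(\lambda)$ for $\lambda\ge\lambda_1$. For smaller $\lambda$, monotonicity gives $\delta_{\mathcal W}(\lambda)\ge\delta(\lambda_1)>0$.

Choose $\rho_0$ with $D(\rho_0)\le\delta(\lambda_1)$. Proposition 3.3 now gives $D_{\mathcal W}(\rho)=D(\rho)$ for all $\rho\le\rho_0$.

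Next we bound the subtracted term in (6) for a weak experiment with information $I$. Define
$$\hat q=p+(\bar q-p)/\theta.$$
Weakness ensures that $\hat q$ is a forecast. Its mean is $p$, so it is the posterior of an experiment with signal $(j_1,\dots,j_M)$. That experiment has information at most
$$\mathbb E\,\chi^2(\hat q\,\|\,p)=\frac{\sum_jw_j\,\chi^2(q_j\,\|\,p)}{M\theta^2}\le\frac{4I}{M\theta^2}.$$
The last step uses $(x-1)^2\le4(x\ln x-x+1)$ on $[0,2]$.

If $M\ge4/\theta^2$, this information is at most $I$. Since $\bar q=(1-\theta)p+\theta\hat q$, convexity gives
$$\mathbb E\,G(\bar q)-G(p)\le\theta\big(\mathbb E\,G(\hat q)-G(p)\big)\le\theta D(I).$$

Finally, average (6) over a lottery of weak experiments with information at most $\rho\le\rho_0$. Using the concavity of $D$ and taking the supremum over such lotteries, we obtain
$$U_M(\rho)\ge D_{\mathcal W}(\rho)-\theta D(\rho)=(1-\theta)D(\rho).\qquad∎$$
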